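# Dimension-free Bernstein inequalities and exact asymptotic Bernstein–Nikolskii constants on compact homogeneous manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a sum of eigenfunctions, with eigenvalues at most $\omega$, of the Laplacian $L$ on a compact homogeneous manifold $M=G/K$. The known bounds for $\|L^kf\|_p/\|f\|_p$ grow with $\dim G$ or $\dim M$. For $2\le p<\infty$ we prove the bound $\frac52((p-1)\omega)^k$, which is independent of $M$ and optimal up to the factor $\frac52$. We also prove $\|\nabla f\|_p\le e\sqrt\omega\,\|f\|_p$. Finally, we determine the asymptotically best constant in the $L^p\to L^q$ Bernstein–Nikolskii inequality for all $0<p\le q\le\infty$ and every differential operator.

## 1. Introduction

Let $G$ be a compact connected Lie group. Fix an Ad-invariant inner product on its Lie algebra and an orthonormal basis $X_1,\dots,X_d$. Let $M=G/K$ have dimension $m\ge1$, with the quotient Riemannian metric and its volume measure. Put
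$$D_Xf(x)=\tfrac{d}{dt}f(\exp(tX)x)\big|_{t=0},\qquad D_j=D_{X_j},\qquad L=-\sum_{j=1}^dD_j^2 .$$
Each $D_X$ is skew-symmetric, $\sum_j|D_jf|^2=|\nabla f|^2$, and $L$ is the nonnegative Laplace–Beltrami operator. For $\omega>0$, let $E_\omega$ be the complex span of the eigenfunctions of $L$ with eigenvalues at most $\omega$.

### Previous results

Pesenson [1] proved a Riesz interpolation formula on $M$ and a Bernstein–Nikolskii inequality. In our normalization the inequality reads
$$\|D_{i_1}\cdots D_{i_k}f\|_q\le C(M)\,\omega^{\frac12(k+\frac mp-\frac mq)}\|f\|_p,\qquad f\in E_\omega,\quad 1\le p\le q\le\infty. \tag{1}$$
For $p=q$ the constant is $1$, which gives
$$\|L^kf\|_p\le(d\,\omega)^k\|f\|_p. \tag{2}$$

*The constant in (2).* Kamzolov [2] obtained a better constant on symmetric spaces of rank one. For polynomials of degree $n$ on $S^m$ his bound is $\|Lf\|_p\le mn^2\|f\|_p$. Heat kernel methods cover general manifolds, with constants that depend on the manifold [3].

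Dimension-free bounds have been studied for the Gaussian measure. Eskenazis and Ivanisvili [4] asked whether $\|\nabla F\|_p\le C_p\sqrt{\deg F}\,\|F\|_p$ holds for polynomials $F$. After partial results in [4] and by Kosov [5], this was proved for $p\ge2$ by Chen, Chewi, Lu and Zhang [6]. I know of no earlier dimension-free form of (2) for general $p>2$, even on spheres or tori.

*The constant in (1).* Nursultanov, Ruzhansky and Tikhonov [7] proved Nikolskii inequalities on $G/K$ for $0<p<q\le\infty$, with explicit constants that are in general not sharp. For $q=\infty$, the normalized best constants are known to converge to their Euclidean counterparts in these cases:

- the circle (Levin–Lubinsky [8], Ganzburg–Tikhonov [9]);
- tori (Ganzburg [10]);
- spheres (Dai–Gorbachev–Tikhonov [11]).

For $p<q<\infty$ these papers give only a one-sided relation, and equality on the circle is conjectured in [8]. Gorbachev's survey [12] records that such asymptotic formulas are known only for $q=\infty$.

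### New results

Let $E\subset E_\omega$ be a nonzero $G$-invariant subspace, for example $E_\omega$ itself. Let $\tau$ be the least number such that $\|D_Xf\|_2\le\tau|X|\,\|f\|_2$ for all $f\in E$ and all $X$. Then $\tau^2\le\omega$. For $p\ge2$ put
$$\omega_p=\tfrac2p\,\omega+\big(1-\tfrac2p\big)\tau^2\le\omega .$$
For polynomials of degree at most $n$ on the unit sphere $S^m$, we have $\omega=n(n+m-1)$, $\tau=n$ and $\omega_p=n\big(n+\frac{2(m-1)}p\big)$.

**Theorem 1.** *For $2\le p<\infty$ and $f\in E$,*
$$\int_M|f|^{p-2}|\nabla f|^2\le\omega_p\int_M|f|^p .$$
*Equality holds for every such $p$ if $E$ is irreducible with eigenvalue $\omega$ and $f$ is a highest weight vector.*

For even integers $p$, this is the $L^2$ Bernstein inequality applied to $f^{p/2}$. The content of the theorem is that it holds for all real $p\ge2$, although $f^{p/2}$ is then not band-limited.

**Theorem 2.** *For $2\le p<\infty$, $k\ge1$ and $f\in E$,*
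$$\|L^kf\|_p\le\tfrac52\big((p-1)\,\omega_p\big)^k\|f\|_p, \tag{3}$$
$$\|\nabla f\|_p\le e\sqrt{\omega_p}\,\|f\|_p, \tag{4}$$
$$\Big\|\Big(\sum_{i_1,\dots,i_k}|D_{i_1}\cdots D_{i_k}f|^2\Big)^{1/2}\Big\|_p\le e^{1/2}k^{1/4}\Big(\frac{p\,\omega_p}2\Big)^{k/2}\|f\|_p. \tag{5}$$

The next theorem does not need homogeneity. Let $PW^p$ be the space of bounded $h\in L^p(\mathbb R^m)$ whose spectrum (the support of $\hat h$) lies in the closed unit ball. For a differential operator $Q$ with constant coefficients, put
$$\mathcal C_{p,q}(Q)=\sup_{0\ne h\in PW^p}\|Qh\|_q/\|h\|_p .$$

**Theorem 3.** *Let $M$ be any closed Riemannian manifold of dimension $m$, with $E_\omega$ defined by its Laplace–Beltrami operator. Let $P$ be a differential operator of order $k\ge0$ with smooth coefficients. Let $P_x$ be its principal part frozen at $x$, acting on the Euclidean space $T_xM$. Then for all $0<p\le q\le\infty$,*
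$$\lim_{\lambda\to\infty}\lambda^{-k-\frac mp+\frac mq}\sup_{0\ne f\in E_{\lambda^2}}\frac{\|Pf\|_q}{\|f\|_p}=\sup_{x\in M}\mathcal C_{p,q}(P_x).$$

With $P=D_{i_1}\cdots D_{i_k}$, this identifies the asymptotically best constant in (1). With $P=I$, it proves the Levin–Lubinsky conjecture and supplies the missing case $q<\infty$ of [11].

To state the optimality of (3), put
$$B_{p,k}(M)=\sup_{\omega>0}\ \sup_{0\ne f\in E_\omega}\frac{\|L^kf\|_p}{\omega^k\|f\|_p}.$$

**Theorem 4.** *(a) Every $M=G/K$ satisfies $B_{p,1}(M)\le m$ for $1\le p\le\infty$, and $B_{\infty,1}(M)=m$.*

*(b) Every $M=G/K$ satisfies, for $2\le p<\infty$,*
$$\tfrac1{720}\min(p,m)\le B_{p,1}(M)\le\tfrac52\min(p,m).$$

*(c) For $2\le p<\infty$ and $k\ge1$,*
$$(p-1)^k\le\sup_{M=G/K} B_{p,k}(M)\le\tfrac52(p-1)^k.$$
*The lower bound already holds for the supremum over spheres, or over tori.*

Inequality (4) contains the Gaussian inequality as a limit. Apply it on $S^m$ to $F(\sqrt m\,x_1,\dots,\sqrt m\,x_l)$, where $\deg F=n$, and let $m\to\infty$. Since $\omega_p/m\to2n/p$, we get $\|\nabla F\|_p\le e\sqrt{2n/p}\,\|F\|_p$ for the Gaussian measure.

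I do not obtain dimension-free bounds for $1<p<2$. That range is open even in the Gaussian case [6].

## 2. Proof of Theorem 1

In Sections 2 and 3 we write $a=p/2\ge1$. We shall translate $f$ by a complex Brownian motion and show that the mean of $\|f\|_p^p$ is log-convex in time. Its initial growth rate is then at most its long-time growth rate. Since $E$ is finite-dimensional, the long-time rate can be estimated with the $L^2$ norm.

The process we use is the one behind the Segal–Bargmann transform of Hall and Driver [13, 14]. The following lemma is an infinitesimal relative of the FitzGerald–Horn theorem on fractional Hadamard powers [15].

**Lemma 5.** *Let $\varepsilon>0$ and $\Theta(w)=(\varepsilon+|w|^2)^a$ for $w\in\mathbb C$. Then for all $w,v_0,v_1,v_2\in\mathbb C$,*
$$\sum_{i,l=0}^2v_i\bar v_l\,\partial^i\bar\partial^l\Theta(w)\ge0 .$$

*Proof.* Put $R=\varepsilon+|w|^2$. Then
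$$\varepsilon+|w+z|^2=R\,|1+\bar wz/R|^2+(\varepsilon/R)|z|^2 .$$
For small $z$ the binomial series gives
$$\Theta(w+z)=\sum_{n\ge0}\binom an\varepsilon^nR^{a-2n}|\varphi_n(z)|^2,\qquad \varphi_n(z)=z^n(1+\bar wz/R)^{a-n}.$$
The $\varphi_n$ are holomorphic near $0$, and the terms with $n\ge3$ sum to $O(|z|^6)$. Hence the expression in the lemma equals
$$\sum_{n=0}^2\binom an\varepsilon^nR^{a-2n}\Big|\sum_{i=0}^2v_i\varphi_n^{(i)}(0)\Big|^2 .$$
These three binomial coefficients are nonnegative because $a\ge1$. ∎

**Step 1: a differential inequality on $E$.** Regard $E$ as a finite-dimensional complex vector space. For smooth $U:E\to\mathbb C$ define
$$Z_jU(f)=\partial_zU(f+zD_jf)|_{z=0},\qquad \bar Z_jU(f)=\partial_{\bar z}U(f+zD_jf)|_{z=0},$$
$$\mathcal A=\sum_jZ_j\bar Z_j,\qquad \mathcal K=\sum_jZ_j^2,\qquad \bar{\mathcal K}=\sum_j\bar Z_j^2 .$$
The $Z_j$ are holomorphic vector fields, so they commute with all the $\bar Z_l$. The map $X_j\mapsto Z_j$ defines a representation of the Lie algebra, and $\mathcal K$ is its Casimir operator. Hence $\mathcal K$ commutes with every $Z_l$ and every $\bar Z_l$.

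Call $U$ *invariant* if $(Z_j+\bar Z_j)U=0$ for all $j$. In that case $\mathcal KU$ is invariant too, and therefore
$$\mathcal AU=-\mathcal KU=-\bar{\mathcal K}U,\qquad \mathcal A^2U=\bar{\mathcal K}\mathcal KU. \tag{6}$$

Take $U(f)=\int_M\Theta(f(x))\,dx$. It is invariant, since $(Z_j+\bar Z_j)U(f)=\int_MD_j(\Theta\circ f)=0$.

Fix $x\in M$ and $s\in\mathbb R$. The chain rule gives
$$(\mathcal K+s)\,[\Theta(f(x))]=\sum_{i=0}^2v_i\,(\partial^i\Theta)(f(x)),$$
where
$$v_0=s,\qquad v_1=-Lf(x),\qquad v_2=\sum_j(D_jf(x))^2 .$$
The $v_i$ are holomorphic functions of $f$, so every $\bar Z_j$ annihilates them. By Lemma 5,
$$(\bar{\mathcal K}+s)(\mathcal K+s)\,[\Theta(f(x))]=\sum_{i,l=0}^2v_i\bar v_l\,(\partial^i\bar\partial^l\Theta)(f(x))\ge0 .$$
Integrating in $x$ and using (6), we obtain
$$\mathcal A^2U-2s\,\mathcal AU+s^2U\ge0\quad\text{on }E,\text{ for all }s\in\mathbb R. \tag{7}$$

**Step 2: log-convexity.** Let $\zeta^1,\dots,\zeta^d$ be independent complex Brownian motions with $\mathbb E|\zeta^j_t|^2=t$. Let $f_t\in E$ solve the linear Itô equation
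$$df_t=\sum_jD_jf_t\,d\zeta_t^j,\qquad f_0=f. \tag{8}$$
Its generator is $\mathcal A$, and $\sup_{u\le t}\|f_u\|_2$ has finite moments of all orders. The function $U$ and all its derivatives grow at most polynomially. So by Itô's formula, $\Psi(t)=\mathbb E\,U(f_t)$ is $C^2$ on $[0,\infty)$, with
$$\Psi'(t)=\mathbb E\,\mathcal AU(f_t),\qquad\Psi''(t)=\mathbb E\,\mathcal A^2U(f_t).$$
By (7), $\Psi''-2s\Psi'+s^2\Psi\ge0$ for all real $s$. Hence $(\Psi')^2\le\Psi\Psi''$, so $\log\Psi$ is convex.

**Step 3: long-time growth.** Let $\phi(f)=\|f\|_2^2$. Then
$$\mathcal A\phi(f)=\sum_j\|D_jf\|_2^2\le\omega\,\phi(f).$$
The numbers $Z_j\phi(f)=\langle D_jf,f\rangle$ are purely imaginary, so
$$\sum_j|Z_j\phi(f)|^2=\max_{|X|=1}|\langle D_Xf,f\rangle|^2\le\tau^2\phi(f)^2 .$$
Therefore
$$\mathcal A(1+\phi)^a\le\big(a\omega+a(a-1)\tau^2\big)(1+\phi)^a=a^2\omega_p(1+\phi)^a .$$
All norms on $E$ are equivalent, so $U\le c\,(1+\phi)^a$ for some $c$. Itô's formula and Gronwall's lemma now give $\Psi(t)\le c'e^{a^2\omega_pt}$, with $c'$ independent of $t$.

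**Step 4: conclusion.** The function $\log\Psi(t)-a^2\omega_pt$ is convex and bounded above on $[0,\infty)$, so it is nonincreasing. This gives
$$\mathcal AU(f)\le a^2\omega_pU(f),\qquad \mathbb E\,U(f_t)\le e^{a^2\omega_pt}U(f).$$
Here $\mathcal AU(f)=\int_M(\partial\bar\partial\Theta)(f)\,|\nabla f|^2$. As $\varepsilon\to0$,
$$\partial\bar\partial\Theta(w)=a(\varepsilon+|w|^2)^{a-2}(\varepsilon+a|w|^2)\longrightarrow a^2|w|^{p-2},$$
boundedly on bounded sets. In the limit, the first inequality becomes the inequality of Theorem 1. The second becomes
$$\mathbb E\|f_t\|_p^p\le e^{a^2\omega_pt}\|f\|_p^p. \tag{9}$$

**The equality case.** The map $w\mapsto\bar w|w|^{p-2}$ is $C^1$. For smooth $g$, integration by parts gives
$$\int_M(Lg)\,\bar g\,|g|^{p-2}=aV(g)+(a-1)W(g), \tag{10}$$
where
$$V(g)=\int_M|g|^{p-2}|\nabla g|^2,\qquad W(g)=\int_{\{g\ne0\}}|g|^{p-2}\,\frac{\bar g}g\sum_j(D_jg)^2 .$$
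Note that $|W(g)|\le V(g)$.

Let $E$ be irreducible with eigenvalue $\omega$, and let $f$ be a highest weight vector of weight $\mu$. Then $\tau=|\mu|$ and $\omega=|\mu|^2+2\langle\mu,\varrho\rangle$, where $\varrho$ is the half-sum of the positive roots. The function $f^2$ is a highest weight vector of weight $2\mu$, so $L(f^2)=(2\omega+2\tau^2)f^2$.

Since also $L(f^2)=2fLf-2\sum_j(D_jf)^2$, we get $\sum_j(D_jf)^2=-\tau^2f^2$. So (10) reads
$$\omega\|f\|_p^p=aV(f)-(a-1)\tau^2\|f\|_p^p,$$
which is $V(f)=\omega_p\|f\|_p^p$. ∎

## 3. Proof of Theorem 2

We use the bounds $k!\le e\sqrt k\,(k/e)^k$ and $\Gamma(a+1)\ge(a/e)^a$.

**Proof of (3).** We pass from the numerical range of $L$ to its norm, in the manner of Bohnenblust and Karlin [16]. Put $\kappa=(p-1)\omega_p$, and let $g_r=\exp(re^{i\theta}L)f\in E$. We have
$$a\cos\theta+a-1\le(p-1)\cos^2(\theta/2),$$
because the difference of the two sides is $(1-\cos\theta)/2$. By (10) and Theorem 1,
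$$\frac d{dr}\|g_r\|_p^p=p\,\mathrm{Re}\Big(e^{i\theta}\big[aV(g_r)+(a-1)W(g_r)\big]\Big)\le p\,\kappa\cos^2(\theta/2)\,\|g_r\|_p^p .$$
Hence $\|g_r\|_p\le e^{\kappa r\cos^2(\theta/2)}\|f\|_p$ for $r\ge0$.

Apply Cauchy's formula to $z\mapsto e^{zL}f$ on the circle $|z|=k/\kappa$. This gives
$$\|L^kf\|_p\le k!\Big(\frac{e\kappa}k\Big)^k\|f\|_p\cdot\frac1{2\pi}\int_{-\pi}^{\pi}e^{-k\sin^2(\theta/2)}\,d\theta .$$
Since $|\sin(\theta/2)|\ge|\theta|/\pi$ on $[-\pi,\pi]$, the last factor is at most $\sqrt\pi/(2\sqrt k)$. So (3) holds with the constant $e\sqrt\pi/2<5/2$.

**Proof of (4).** Put $I_0=f$ and $I_{n+1}(t)=\sum_j\int_0^tD_jI_n(u)\,d\zeta_u^j$. Itô's isometry gives
$$\mathbb E\|I_n(t)\|_2^2\le\frac{(\omega t)^n}{n!}\|f\|_2^2,$$
so $\sum_n\|I_n(t)\|_2<\infty$ almost surely.

The series $f_t^\theta=\sum_ne^{in\theta}I_n(t)$ is the Picard series for (8) with $e^{i\theta}\zeta$ in place of $\zeta$. It therefore has the same law as $f_t$. Moreover,
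$$\sum_j\zeta_t^jD_jf=I_1(t)=\frac1{2\pi}\int_{-\pi}^\pi e^{-i\theta}f_t^\theta\,d\theta .$$
At a point $x$, the left side is a circular complex Gaussian variable of variance $t|\nabla f(x)|^2$. Jensen's inequality and (9) give
$$\Gamma(a+1)\,t^a\|\nabla f\|_p^p=\mathbb E\|I_1(t)\|_p^p\le e^{a^2\omega_pt}\|f\|_p^p .$$
With $t=1/(a\omega_p)$ we obtain $\|\nabla f\|_p^p\le(e^2\omega_p)^a\|f\|_p^p$, which is (4).

**Proof of (5).** Put $S_k=\sum_{i_1,\dots,i_k}|D_{i_1}\cdots D_{i_k}f|^2$. On the finite-dimensional space of Hermitian forms $H$ on $E$, the generator acts by $\mathcal AH(f)=\sum_jH(D_jf)$. Taking $H(f)=|f(x)|^2$, we get
$$\mathbb E|f_t(x)|^2=\sum_{n\ge0}\frac{t^n}{n!}S_n(x)\ge\frac{t^k}{k!}S_k(x).$$
Raise this to the power $a$, apply Jensen's inequality, integrate in $x$ and use (9). The result is
$$\|S_k^{1/2}\|_p^2\le k!\,t^{-k}e^{a\omega_pt}\|f\|_p^2 .$$
The choice $t=k/(a\omega_p)$ gives (5). ∎

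## 4. Proof of Theorem 3

Put $\gamma=k+m/p-m/q\ge0$ and $\mathcal C=\sup_x\mathcal C_{p,q}(P_x)$. We use three standard facts.

**(F1)** If $h\in L^p(\mathbb R^m)$ is bounded and has spectrum in $\{|\xi|\le\lambda\}$, then
$$\|\partial^\alpha h\|_q\le c\,\lambda^{|\alpha|+m/p-m/q}\|h\|_p\qquad(0<p\le q\le\infty),$$
with $c$ independent of $h$ and $\lambda$ [17, §§1.3–1.4]. In particular $\mathcal C<\infty$.

**(F2)** For $\lambda\ge1$ we have $\dim E_{\lambda^2}=O(\lambda^m)$. By Sobolev's inequality, $\|f\|_{C^j}\le c_j\lambda^{c_j}\|f\|_2$ on $E_{\lambda^2}$. Consequently $\|f\|_2\le c\lambda^c\|f\|_p$ on $E_{\lambda^2}$. For $p<2$ this follows from $\|f\|_2^2\le\|f\|_\infty^{2-p}\|f\|_p^p$.

**(F3)** For every $\varepsilon>0$ there is $A_\varepsilon\ge1$ such that $\|u+v\|_s\le(1+\varepsilon)\|u\|_s+A_\varepsilon\|v\|_s$ for $s\in\{p,q\}$.

In a chart with coordinates $y$, let $|\xi|_y$ be the Riemannian length of the covector $\xi$ at $y$. The following microlocal estimate is standard, and we include its proof.

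**Lemma 6.** *Let $b$ be smooth and compactly supported in a chart, and let $\delta,N>0$. Suppose that $L\varphi=\mu^2\varphi$ with $\mu\ge0$ and $\|\varphi\|_2=1$. Suppose also that $\Lambda:=|\xi|+\mu\ge1$ and $\big||\xi|_y^2-\mu^2\big|\ge\delta\Lambda^2$ on $\operatorname{supp}b$. Then*
$$\Big|\int_M\varphi\,b\,e^{iy\cdot\xi}\Big|\le c(b,\delta,N)\,\Lambda^{-N}.$$

*Proof.* Put $w(y)=|\xi|_y^2-\mu^2$. Then
$$(L-\mu^2)(e^{iy\cdot\xi}b)=e^{iy\cdot\xi}(wb+R_\xi b),$$
where $R_\xi$ is a second-order differential operator whose coefficients are affine in $\xi$.

Apply this identity to $b/w$ and integrate against $\varphi$. The left side integrates to zero. So the integral in the lemma does not change when $b$ is replaced by $Tb=-R_\xi(b/w)$.

On $\operatorname{supp}b$, the function $1/w$ and all its derivatives are $O(\Lambda^{-2})$. Hence $\|Tb\|_{C^j}\le c_j\Lambda^{-1}\|b\|_{C^{j+2}}$. Since $\operatorname{supp}Tb\subset\operatorname{supp}b$, we may iterate, and the lemma follows. ∎

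### The lower bound

Fix $x\in M$ and $0\ne h\in PW^p$. We must show that the lower limit in Theorem 3 is at least $\|P_xh\|_q/\|h\|_p$.

Let $\chi$ be a Schwartz function with spectrum in the unit ball and $|\chi|\le\chi(0)=1$. The function $h_\delta(y)=h((1-2\delta)y)\chi(\delta y)$ is Schwartz and has spectrum in $\{|\xi|\le1-\delta\}$. Also $\|h_\delta\|_p\le(1-2\delta)^{-m/p}\|h\|_p$, and $P_xh_\delta\to P_xh$ pointwise as $\delta\to0$. By Fatou's lemma, we may assume that $h$ itself is Schwartz with spectrum in $\{|\xi|\le1-\delta\}$.

Use normal coordinates at $x$. Take a smooth cutoff $\eta$ that equals $1$ near $0$ and is supported where $|\xi|_y\le(1+\delta)|\xi|$ for all $\xi$. Put
$$u_\lambda(y)=\eta(y)h(\lambda y)=(2\pi)^{-m}\int\hat h(\xi)\,\eta(y)\,e^{i\lambda y\cdot\xi}\,d\xi .$$
In this integral $|\lambda\xi|_y\le(1-\delta^2)\lambda$. By Lemma 6, the coefficient of $u_\lambda$ against a normalized eigenfunction with eigenvalue $\mu^2>\lambda^2$ is $O(\mu^{-N})$ for every $N$.

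Let $f_\lambda$ be the orthogonal projection of $u_\lambda$ onto $E_{\lambda^2}$. By (F2), $\|f_\lambda-u_\lambda\|_{C^k}=O(\lambda^{-N})$ for every $N$. Rescaling $y$ and using (F3), we get
$$\lambda^{m/p}\|f_\lambda\|_p\to\|h\|_p,\qquad\lambda^{m/q-k}\|Pf_\lambda\|_q\to\|P_xh\|_q .$$
So the lower limit is at least $\mathcal C$.

### The upper bound

Fix $\varepsilon\in(0,\frac12)$. Below, the constants in $O(\varepsilon)$ depend only on $M,P,p,q$. The terms $o(1)$ tend to $0$ as $\lambda\to\infty$ with $\varepsilon$ fixed, uniformly over $f\in E_{\lambda^2}$ with $\|f\|_p=1$.

*Cutting $M$ into separated cells.* Choose $r>0$ so that $3r$ is less than the injectivity radius and, in normal coordinates on any ball of radius $3r$:

- lengths of covectors and the volume density are within a factor $1+\varepsilon$ of the Euclidean ones;
- the top-order coefficients of $P$ differ from their values at the centre by at most $\varepsilon/A_\varepsilon$.

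Cover $M$ by balls $B(x_i,r)$, $1\le i\le n$. Take an integer $J>n/\varepsilon$ and put $r_l=r(1+l/J)$. For $0\le l<J$ define
$$\Sigma_l=\bigcup_i\{x:\ r_l<\operatorname{dist}(x,x_i)<r_{l+1}\},\qquad F_{i,l}=\overline B(x_i,r_l)\setminus\bigcup_{j<i}B(x_j,r_{l+1}).$$
For fixed $l$, the compact sets $F_{i,l}$ are pairwise disjoint. They cover $M\setminus\Sigma_l$: for $x\notin\Sigma_l$, take the least $i$ with $\operatorname{dist}(x,x_i)\le r_l$.

Choose $\eta_{i,l}\in C_c^\infty(B(x_i,3r))$ with values in $[0,1]$ and equal to $1$ near $F_{i,l}$, so that for fixed $l$ their supports are disjoint. These finitely many functions do not depend on $\lambda$ or $f$.

Each point of $M$ lies in at most $n$ of the $J$ sets $\Sigma_l$. So for each $f$ there is an $l$ with
$$\|Pf\|_{L^q(M\setminus\Sigma_l)}\ge(1-\varepsilon)^{1/q}\|Pf\|_q. \tag{11}$$
(For $q=\infty$, choose $\Sigma_l$ to miss a maximum point of $|Pf|$.) Fix this $l$ and drop it from the notation.

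*The estimate on one cell.* View $u=\eta_if$ as a function on $\mathbb R^m$, using normal coordinates at $x_i$. Expand $f$ in eigenfunctions, and apply Lemma 6 with $b$ equal to $y^\alpha\eta_i$ divided by the volume density. Together with (F2), this gives for all $\alpha$ and $N$
$$|\partial^\alpha\hat u(\xi)|\le c_{\alpha,N,\varepsilon}\,|\xi|^{-N}\qquad\text{when }|\xi|\ge(1+\varepsilon)^2\lambda .$$

Let $\psi$ be smooth, equal to $1$ for $|\xi|\le(1+\varepsilon)^2$ and to $0$ for $|\xi|\ge(1+\varepsilon)^3$. Write $u=h+v$, where $\hat h(\xi)=\psi(\xi/\lambda)\hat u(\xi)$. Every Schwartz seminorm of $v$ is then $o(1)$. By (F3),
$$\|h\|_{L^p(\mathbb R^m)}\le(1+O(\varepsilon))\|\eta_if\|_{L^p(M)}+o(1).$$

On $F_i$ we have $Pf=P_{x_i}h+(P-P_{x_i})h+Pv$. Dilation and the definition of $\mathcal C$ give
$$\|P_{x_i}h\|_q\le\mathcal C\,\big((1+\varepsilon)^3\lambda\big)^\gamma\|h\|_p .$$
By (F1) and the choice of $r$,
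$$\|(P-P_{x_i})h\|_{L^q(F_i)}\le\big(O(\varepsilon)/A_\varepsilon+o(1)\big)\lambda^\gamma\|h\|_p .$$
Finally, $\|Pv\|_{L^q(F_i)}=o(1)$. Combining these estimates by (F3), we get
$$\lambda^{-\gamma}\|Pf\|_{L^q(F_i)}\le(\mathcal C+O(\varepsilon))\,\|\eta_if\|_p+o(1). \tag{12}$$

*Summing over the cells.* Since $p\le q$ and the supports of the $\eta_i$ are disjoint,
$$\big\|(\|\eta_if\|_p)_i\big\|_{\ell^q}\le\big\|(\|\eta_if\|_p)_i\big\|_{\ell^p}\le1 .$$
Take the $\ell^q$ norm of (12) over the $n$ cells and use (11). This gives $\lambda^{-\gamma}\|Pf\|_q\le\mathcal C+O(\varepsilon)+o(1)$. Let $\lambda\to\infty$ and then $\varepsilon\to0$. ∎

## 5. Proof of Theorem 4

### Upper bounds

We extend Kamzolov's bound to all $G/K$ by a Riesz formula that uses $m$ directions instead of $d$. Put $\sigma=\sqrt\omega$ and
$$\rho=\frac\sigma{\pi^2}\sum_{j\in\mathbb Z}\frac{(-1)^{j-1}}{(j-\frac12)^2}\,\delta_{\pi(j-1/2)/\sigma}.$$
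This measure has total variation $\sigma$. The classical Riesz formula states that $\varphi'(t)=\int\varphi(t+s)\,d\rho(s)$ for every exponential sum $\varphi$ with frequencies in $[-\sigma,\sigma]$.

Let $o=eK$. Take an orthonormal basis $Y_1,\dots,Y_d$ whose last $d-m$ vectors span the Lie algebra of $K$. Compute $Lf(go)$ in the orthonormal basis $\mathrm{Ad}_gY_j$.

For $f\in E_\omega$, the function
$$s\mapsto f(\exp(s\,\mathrm{Ad}_gY_j)\,go)=f(g\exp(sY_j)\,o)$$
is an exponential sum with frequencies in $[-\sigma,\sigma]$. It is constant for $j>m$. Applying the Riesz formula twice, we obtain
$$Lf(go)=-\sum_{j=1}^m\int f(g\exp(sY_j)\,o)\,d(\rho*\rho)(s).$$
Minkowski's inequality and the right invariance of Haar measure give $\|Lf\|_p\le m\omega\|f\|_p$ for $1\le p\le\infty$. Together with (3), this proves all the upper bounds.

### Lower bounds

By Theorem 3, $B_{p,k}(M)\ge\mathcal C_{p,p}(\Delta^k)$, where $\Delta$ is the Laplacian of $\mathbb R^m$. So it suffices to find test functions on $\mathbb R^m$.

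By the Paley–Wiener–Schwartz theorem, $\cos(t|y|)$ has spectrum in the unit ball when $|t|\le1$. The same then holds for averages of these functions. The choice $h=\cos|y|$ has $\Delta h(0)=-m$, which completes the proof of (a).

Now let $2\le p<\infty$. For real $0\ne h\in PW^p$ put
$$\beta(h)=\frac{\int(-\Delta h)\,h|h|^{p-2}}{\int|h|^p}=(p-1)\frac{\int|h|^{p-2}|\nabla h|^2}{\int|h|^p},\qquad \mathcal M(h)=\frac{\int|y|^2|h|^p}{\int|h|^p}.$$
Hölder's inequality gives $\mathcal C_{p,p}(\Delta)\ge\beta(h)$. If $\mathcal M(h)<\infty$, then Cauchy–Schwarz applied to $m\int|h|^p=-\int y\cdot\nabla|h|^p$ gives
$$\beta(h)\ge\frac{(p-1)\,m^2}{p^2\,\mathcal M(h)}. \tag{13}$$

**Proof of (b).** Let $s(t)=\sin t/t$, $n=\lceil4m/p\rceil$ and $N=np\ge4m$. Take $h(y)=s(|y|/n)^n$, which is an average of the functions $\cos(t|y|)$ with $|t|\le1$.

Write $|y|=n\sqrt{m/N}\,u$. Under the measure $|h|^p\,dy$, the variable $u$ has density proportional to
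$$w(u)=u^{m-1}\big|s(\sqrt{m/N}\,u)\big|^N .$$
We use the elementary bounds $s(t)\ge e^{-t^2/5}$ on $[0,1]$ and $s(t)^2\le(1+t^2/3)^{-1}$ on $\mathbb R$. The first gives $\int_0^1w\ge e^{-m/5}/m$. The second, with $N\ge4m$, gives $w(u)\le u^{m-1}(1+u^2/12)^{-2m}$. Hence
$$\int_6^\infty u^2w\,du\le\frac{36\,(2/3)^m}{3m-2}\le36\int_0^1w\,du .$$
So the mean of $u^2$ is at most $72$, and $\mathcal M(h)\le72\,nm/p$. Since $n\le5m/\min(p,m)$, (13) yields
$$\beta(h)\ge\frac m{144\,n}\ge\frac{\min(p,m)}{720}.$$

**Proof of (c).** Fix $\delta>0$ and let $m$ be large. Take $h(y)=|y|^{-\nu}J_\nu(|y|)$ with $\nu=(1+\delta)m/p$. By Poisson's integral for $J_\nu$, its spectrum lies in the unit ball. Under $|h|^p\,dy$, the variable $r=|y|$ has density proportional to $|J_\nu(r)|^pr^{-\delta m-1}$.

For $\nu\ge1$ we have $|J_\nu|\le1$ and $|J_\nu'|\le1$ on $(0,\infty)$. Also $J_\nu(\nu)\sim c\,\nu^{-1/3}$ with $c>0$ [18]. So $J_\nu\ge c'\nu^{-1/3}$ on $[\nu-c'\nu^{-1/3},\nu]$, for some $c'>0$ and all large $\nu$. For large $m$ it follows that
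$$\int_0^\infty|J_\nu|^pr^{-\delta m-1}\,dr\ge c_p\,\nu^{-\delta m-1-(p+1)/3},\qquad\int_{(1+\delta)\nu}^\infty|J_\nu|^pr^{1-\delta m}\,dr\le\big((1+\delta)\nu\big)^{2-\delta m}.$$
The ratio of the second integral to the first tends to $0$ as $m\to\infty$. Hence $\mathcal M(h)\le(1+\delta)^2\nu^2+o(1)$, and (13) gives
$$\beta(h)\ge(p-1)(1+\delta)^{-4}-o(1).$$

Fix such $m$ and $h$, and put $H(y^1,\dots,y^n)=\prod_{j=1}^nh(y^j/\sqrt n)$. Then $H\in PW^p$ in dimension $mn$. Expand $(-\Delta)^k=\big(-\sum_j\Delta_{y^j}\big)^k$ in the quotient
$$\frac{\int\big((-\Delta)^kH\big)\,H|H|^{p-2}}{\int|H|^p}.$$
Each term with $k$ distinct indices contributes $(\beta(h)/n)^k$. Each of the remaining $O(n^{k-1})$ terms contributes $O(n^{-k})$. So the quotient tends to $\beta(h)^k$ as $n\to\infty$.

By Hölder's inequality, the quotient is at most $\|\Delta^kH\|_p/\|H\|_p$. Letting $m\to\infty$ and then $\delta\to0$, we find that the supremum of $\mathcal C_{p,p}(\Delta^k)$ over all dimensions is at least $(p-1)^k$. Theorem 3, applied to spheres or to tori, completes the proof. ∎
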